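\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large Obvious Strategy-proofness with Respect to a Partition:\\[4pt]
Beyond Anonymity and Beyond Two Alternatives}\bigskip

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent {\small \underline{Abstract}: Arribillaga, Mass\'o and Neme characterized the voting rules that are obviously strategy-proof with respect to a partition of the agents, assuming two alternatives and anonymity within each block. We remove each assumption in turn. One condition characterizes all such rules with two alternatives, where it can be checked in polynomial time. The same condition characterizes all block-anonymous such rules on the single-peaked domain, for any number of alternatives. If both assumptions are removed, the condition is no longer sufficient, and the problem is NP-hard already with three alternatives and two blocks.

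\noindent \textsc{Keywords:} Obvious strategy-proofness; Committees; Single-peakedness.\\
\textsc{JEL Classification Number:} D71.}
\end{quote}

\section{Introduction}

We study which voting rules are \textit{obviously strategy-proof with respect to a partition}, a notion due to Arribillaga, Mass\'o and Neme (2024). The agents are divided into blocks. An agent who considers lying holds fixed the strategies of the other members of its block. About everybody else it is pessimistic when evaluating the truth and optimistic when evaluating the lie. With a single block this is strategy-proofness. With singleton blocks it is the obvious strategy-proofness of Li (2017).

Both extremes are well understood. On the single-peaked domain, the onto strategy-proof rules are the generalized median voter schemes (Moulin (1980), Barber\`a, Gul and Stacchetti (1993)). The obviously strategy-proof ones are described by Bade and Gonczarowski (2017) and by Arribillaga, Mass\'o and Neme (2020). For general domains, Mackenzie (2020) shows that games of perfect information suffice for obvious strategy-proofness, and Golowich and Li (2022) characterize it by the availability of an obvious question in every product set of types. Zhang and Levin (2021) study a different intermediate notion, based on a partition of the contingencies.

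Much less is known for intermediate partitions. The main theorem of Arribillaga, Mass\'o and Neme (2024), their Theorem 2, considers two alternatives and rules that have no dummy agents and treat the members of each block symmetrically. Such a rule is obviously strategy-proof with respect to the partition exactly when the blocks can vote one after another against a sequence of quotas. They also report a companion paper in which an \textit{Iterated Union Property} characterizes the non-anonymous rules that can be implemented by a game of a particular simple form.\footnote{They cite it as Arribillaga, Mass\'o and Neme (2024a), and we know it only through their account. Our condition (U) in Subsection 4.1 may be related to that property. What we claim as new is the characterization over all game forms.} We know of no earlier characterization that covers all rules and all game forms, and of none for more than two alternatives.

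Our results concern one condition, the \textit{safe question property}, which adapts the criterion of Golowich and Li (2022) to a partition. Its necessity is easy (Proposition \ref{nec}). The difficulty is sufficiency, because the designer must now also decide what each agent observes. An agent needs information in order to recognize its own best answer. However, an informed agent can make its answers depend on what a member of its block did earlier, and this may destroy that member's incentives. We obtain three results.

First, with two alternatives the property characterizes obvious strategy-proofness with respect to any partition, for every rule and with no restriction on the form of the game (Theorem \ref{two}). It can be checked in polynomial time from the list of minimal winning coalitions. The proof uses a new information structure, and some of the rules cannot be implemented by the step-by-step games of Arribillaga, Mass\'o and Neme (2024) (Remark \ref{noconverse}).

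Second, the property characterizes the rules that are anonymous within blocks, on the single-peaked domain with any finite number of alternatives (Theorem \ref{anon}). For fully anonymous rules this gives an explicit list (Corollary \ref{strong}), which extends their Theorem 3.

Third, the natural common generalization of these two theorems is false. With three alternatives and no anonymity the property is not sufficient, and deciding implementability is NP-hard (Theorem \ref{hard}). We give no characterization for that case. Unless $\mathrm{P}=\mathrm{NP}$, none can be checked in polynomial time from the minimal winning coalitions.

Section 2 contains the definitions. Section 3 introduces safe questions and proves two general results about them. Section 4 contains the three theorems. One lemma is proved in the Appendix.

\section{Preliminaries}

\subsection{Basic notation and definitions}

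Let $N=\{1,\dots,n\}$ be the set of agents and $A=\{1,\dots,m\}$, $m\geq 2$, the set of alternatives. Fix a partition $\cS$ of $N$ into $K$ \emph{blocks}, and let $S^i$ be the block of agent $i$. The other members of $S^i$ are $i$'s \emph{mates}, and the agents not in $S^i$ are its \emph{outsiders}.

A strict preference $P_i$ is \emph{single-peaked} with peak $p_i$ if $x\,P_i\,y$ whenever $y<x\leq p_i$ or $p_i\leq x<y$. We write $R_i$ for its weak version. All single-peaked preferences are admissible. For $m=2$ these are just the two strict preferences.

A \emph{committee} on a set of agents is a family $\C$ of its subsets, called winning coalitions, that is closed under taking supersets. It is \emph{trivial} if it is empty or contains $\emptyset$. Its minimal members form the family $\C_{\min}$. For a profile of peaks $p\in A^N$, let $N^t(p)=\{i\in N\mid p_i>t\}$.

\begin{definition}
A \emph{generalized median voter scheme} is a social choice function $f$ that depends only on the peaks and for which there are non-trivial committees $\C^1\supseteq\dots\supseteq\C^{m-1}$ on $N$ such that, for all $p\in A^N$ and $1\leq t<m$,
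\begin{equation}\label{gmvs}
f(p)>t\quad\text{if and only if}\quad N^t(p)\in\C^t .
\end{equation}
\end{definition}

A social choice function on the single-peaked domain is onto and strategy-proof if and only if it is such a scheme (Moulin (1980), Barber\`a, Gul and Stacchetti (1993)). For $m=2$ the schemes are the onto extended majority voting rules. Throughout, $f$ denotes a generalized median voter scheme. Two facts follow from (\ref{gmvs}).

\begin{itemize}
\item[(F1)] $f$ is non-decreasing in every peak, and whether $f(p)>t$ depends only on $N^t(p)$.
\item[(F2)] $f(q,p_{-i})$ is the point of the interval $[f(1,p_{-i}),f(m,p_{-i})]$ closest to $q$.
\end{itemize}
For (F2), note that $f(q,p_{-i})>t$ is equivalent to $f(1,p_{-i})>t$ when $q\leq t$, and to $f(m,p_{-i})>t$ when $q>t$.

Call a pair of alternatives $(x,x')$ \emph{$t$-aligned} if $x=x'$ or $(x,x')=(t,t+1)$. By (F2), the pair $(f(t,p_{-i}),f(t+1,p_{-i}))$ is always $t$-aligned.

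\subsection{Extensive game forms}

A \emph{game} is a finite extensive game form without chance moves, with players $N$ and outcomes in $A$. As in Li (2017), we assume \emph{perfect recall}: the paths to any two nodes in an information set of $i$ contain the same sequence of information sets and choices of $i$. A \emph{play} is a path from the root to a terminal node. Strategies are pure, and $g(v,\sigma)$ is the outcome when the strategy profile $\sigma$ is followed from node $v$. A node is \emph{compatible} with $\sigma_S$ if every move by a member of $S$ on the path to it agrees with $\sigma_S$.

\begin{definition}[Arribillaga, Mass\'o and Neme (2024)]\label{osp}
Let $S=S^i$. A strategy $\sigma_i$ is \emph{obviously dominant with respect to $\cS$} for $P_i$ if
\[
g(v,(\sigma_i,\sigma_{S\setminus\{i\}},\tau))\;R_i\;g(v',(\sigma'_i,\sigma_{S\setminus\{i\}},\tau'))
\]
for all strategies $\sigma_{S\setminus\{i\}}$ of the mates, all information sets $I$ of $i$, all $v,v'\in I$ compatible with $(\sigma_i,\sigma_{S\setminus\{i\}})$, all $\sigma_i'$ with $\sigma'_i(I)\neq\sigma_i(I)$, and all strategies $\tau,\tau'$ of the outsiders.\footnote{The original definition also asks that $\sigma_i'$ agree with $\sigma_i$ at the information sets preceding $I$. This makes no difference under perfect recall, since those sets are not visited after $I$. Perfect recall is not stated explicitly there.}

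A social choice function is \emph{obviously strategy-proof (OSP) with respect to $\cS$} if there are a game and, for each agent and each preference, a strategy that is obviously dominant with respect to $\cS$, such that these strategies produce the value of the function at every preference profile. We then say that the game \emph{implements} the function.
\end{definition}

This property implies strategy-proofness (Proposition 1 and Remark 1 of the same paper). Among onto rules, we therefore lose nothing by considering only generalized median voter schemes.

\section{Safe questions}

\subsection{Definition and example}

A \emph{box} is a product $B=\prod_{i\in N}B_i$ of non-empty intervals of $A$. It records what is known about the peaks. The \emph{question} $(i,t)$ asks agent $i$ whether its peak exceeds $t$. It is \emph{proper} in $B$ if $t,t+1\in B_i$. When an agent $i$ with block $S$ is under discussion, we write a profile of peaks as $(p_i,z,w)$, where $z$ lists the peaks of the mates and $w$ those of the outsiders.

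\begin{definition}\label{safe}
A proper question $(i,t)$ is \emph{safe} in $B$ if $(f(t,z,w),f(t+1,z,w'))$ is $t$-aligned for all $z\in B_{S\setminus\{i\}}$ and all $w,w'\in B_{-S}$. The scheme $f$ has the \emph{safe question property (SQP)} with respect to $\cS$ if every box on which $f$ is not constant has a safe question.
\end{definition}

A \emph{questionnaire} is a finite binary tree with a box $B(v)$ at each node $v$. The root has box $A^N$. Each non-terminal node asks a proper question, and the two answers split its box in two. On the box of each terminal node $f$ is constant, and this constant is the outcome. The questionnaire is \emph{safe} if each question is safe in the box of its node. It becomes a game once information sets are specified, and truthful answers then produce $f$.

\begin{remark}\label{basic}
\quad

\noindent \emph{(R1.1)} A question that is safe in $B$ is safe in every box $B'\subseteq B$ in which it is proper.

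\noindent \emph{(R1.2)} A proper question $(i,t)$ is safe in $B$ if, for each $z\in B_{S\setminus\{i\}}$, at least one of $f(t,z,\cdot)$ and $f(t+1,z,\cdot)$ is constant on $B_{-S}$.

\noindent \emph{(R1.3)} $f$ has the SQP if and only if it has a safe questionnaire.
\end{remark}

The first statement is immediate, and the second follows from (F2). For the third, under the SQP one can keep asking arbitrary safe questions until $f$ is constant. Conversely, take a safe questionnaire and a box $B$ on which $f$ is not constant. The last node whose box contains $B$ is not terminal. Its question is proper in $B$, so it is safe in $B$ by (R1.1). Hence the SQP can be tested by growing a single tree, with no backtracking.\medskip

\noindent \textbf{Example 1.} Let $m=2$, $\cS=\{\{1,2,3\},\{4\}\}$ and
\[
\C^1_{\min}=\{\{1,4\},\{1,2,3\},\{2,3,4\}\}.
\]
The question to agent 1 is safe in $A^N$. If agents 2 and 3 both have peak 2, a yes guarantees outcome 2, and otherwise a no guarantees outcome 1. No other question is safe in $A^N$. For agent 2 we have $f(2,1,1,2)>f(2,2,1,1)$, agent 3 is symmetric, and for agent 4 we have $f(2,2,2,1)>f(1,1,1,2)$.

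If agent 1 says no, ask agents 2, 3 and 4, stopping at the first no. If agent 1 says yes, ask agent 4 and stop after a yes; otherwise ask agents 2 and 3, stopping at the first no. This questionnaire is safe. With perfect information it does not implement $f$, because the others may all give the answer opposite to that of agent 1. Theorem \ref{two} shows that it does implement $f$ when agents 2 and 3 each have a single information set.\hfill $\square$

\subsection{Two general results}

The first result describes the incentives at a safe question.

\begin{lemma}\label{inc}
Let $(i,t)$ be safe in $B$, and let $(p,z,w),(p',z,w')\in B$ with $p\leq t<p'$. Put $x=f(p,z,w)$ and $x'=f(p',z,w')$.

\noindent \emph{(a)} Either $x=x'$ or $p\leq x<x'\leq p'$. Hence every preference with peak $p$ ranks $x$ weakly above $x'$, and every preference with peak $p'$ ranks $x'$ weakly above $x$.

\noindent \emph{(b)} If $x>t+1$, then $f(p,z,\cdot)$ is constant on $B_{-S}$. If $x'<t$, then so is $f(p',z,\cdot)$.
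\end{lemma}

\noindent \textbf{Proof.} Let $c=f(t,z,w)$ and $c'=f(t+1,z,w')$. By safety and (F1), $x\leq c\leq c'\leq x'$. If $x<p$, then (F2) gives $c=x<t$, safety gives $c'=c$, and (F2) gives $x'=c'$. So $x=x'$. The case $x'>p'$ is symmetric, and (a) follows.

If $x>t+1$, then $c=x$ by (F2). For every $w''\in B_{-S}$, safety gives $f(t+1,z,w'')=x$, and then (F2) gives $f(p,z,w'')=x$. The other half of (b) is symmetric.\hfill $\blacksquare$\medskip

The second result is the necessity of the SQP. It uses the standard device of examining the first node at which types separate, as do Bade and Gonczarowski (2017) and Golowich and Li (2022). Given a game that implements $f$, fix one preference $P^q$ with peak $q$ for each $q\in A$, and let $\sigma_i^q$ be the corresponding strategy of $i$. The \emph{play of $p$} is the play generated by $(\sigma_i^{p_i})_{i\in N}$.

\begin{proposition}\label{nec}
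Suppose a game implements $f$, and let $B$ be a box on which $f$ is not constant. Let $v=v(B)$ be the last node common to the plays of all $p\in B$, and let $i$ be the agent who moves there. Then $\sigma_i^t(v)\neq\sigma_i^{t+1}(v)$ for some $t$ with $t,t+1\in B_i$, and $(i,t)$ is safe in $B$ for every such $t$. In particular, $f$ has the SQP.
\end{proposition}

\noindent \textbf{Proof.} The plays have different outcomes, so $v$ is not terminal, and the choices $\sigma^q_i(v)$, $q\in B_i$, are not all equal. So $t$ exists. Fix such a $t$ and $z\in B_{S\setminus\{i\}}$, and write $\varphi(w)=f(t,z,w)$ and $\psi(w)=f(t+1,z,w)$. The node $v$ lies on the plays of $(t,z,w)$ and $(t+1,z,w)$ for all $w\in B_{-S}$. Definition \ref{osp} therefore gives
\begin{equation}\label{ic}
\varphi(w)\,R^t\,\psi(w')\quad\text{and}\quad\psi(w')\,R^{t+1}\,\varphi(w)\qquad\text{for all }w,w'\in B_{-S}.
\end{equation}
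Call $w$ flat if $\varphi(w)=\psi(w)$. If $w$ is not flat, then $(\varphi(w),\psi(w))=(t,t+1)$. We check that $(\varphi(w),\psi(w'))$ is $t$-aligned.

This is clear if neither $w$ nor $w'$ is flat. If both are flat, the first relation in (\ref{ic}), applied in both orders, shows that their values are equal. If exactly one is flat, with value $c$, then (\ref{ic}) gives $c\,R^t\,(t+1)$ and $c\,R^{t+1}\,t$. By single-peakedness $c\in\{t,t+1\}$, and then both $(c,t+1)$ and $(t,c)$ are $t$-aligned.\hfill $\blacksquare$

\section{Obviously strategy-proof voting rules with respect to a partition}

We prove that the SQP is sufficient with two alternatives (Subsection 4.1) and under anonymity (Subsection 4.2), but not in general (Subsection 4.3).

\subsection{Two alternatives}

Let $m=2$ and write $\C=\C^1$. A box is described by the set $X$ of agents known to have peak 2 and the set $Y$ of agents known to have peak 1. The remaining agents $N'=N\setminus(X\cup Y)$ face the \emph{reduced committee}
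\[
\C'=\{T\subseteq N'\mid X\cup T\in\C\},
\]
which is trivial exactly when $f$ is constant on the box. An agent $i\in N'$ with block $S$ satisfies the \emph{union condition} in $\C'$ if
\begin{equation}\tag{U}
(M\cap S)\cup\{i\}\in\C'\quad\text{for every }M\in\C'_{\min}\text{ with }i\notin M .
\end{equation}
By monotonicity, (U) is equivalent to the following: for every $Z\subseteq (S\cap N')\setminus\{i\}$,
\begin{equation}\label{U2}
Z\cup\{i\}\in\C'\quad\text{or}\quad Z\cup(N'\setminus S)\notin\C' .
\end{equation}
This says that $f(1,z,w)\leq f(2,z,w')$ throughout the box, that is, that the question to $i$ is safe.

\begin{theorem}\label{two}
Let $m=2$, and let $\C$ and $\cS$ be arbitrary. Then $f$ is OSP with respect to $\cS$ if and only if in every non-trivial reduced committee some agent satisfies \emph{(U)}. Given $\cS$ and $\C_{\min}$, this can be decided in time polynomial in $n$ and $|\C_{\min}|$.
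\end{theorem}

\noindent \textbf{Proof.} The condition is the SQP, so it is necessary by Proposition \ref{nec}. For sufficiency, take any safe questionnaire that stops as soon as $f$ is constant. For a node $v$, write $X_v$, $N_v$ and $\C_v$ for the corresponding $X$, $N'$ and $\C'$. Call a node a \emph{fork} if both of its children are non-terminal.\smallskip

\noindent \textbf{Claim 1.} If a member of block $S$ moves at a fork $u$, then $S\cap N_u\in\C_u$ and $N_u\setminus S\notin\C_u$.\smallskip

Let $i$ be the mover. Since neither answer ends the game, $\{i\}\notin\C_u$ and $N_u\setminus\{i\}\in\C_u$. Now apply (\ref{U2}) with $Z=(S\cap N_u)\setminus\{i\}$ and with $Z=\emptyset$.\hfill $\square$\smallskip

We now define the information sets. For a block $S$, call a fork \emph{foreign} if its mover is not in $S$. The \emph{$S$-anchor} of a node $v$ is the last node on the path to $v$, including $v$, that is a child of a foreign fork. If there is no such node, the anchor is the root. Two nodes of an agent $i\in S$ lie in the same information set if and only if they have the same $S$-anchor. Each agent moves at most once in a play, so recall is perfect.

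Fix an agent $i\in S$, strategies $\sigma_S$, and the information set $I$ of $i$ with anchor $a$.\smallskip

\noindent \textbf{Claim 2.} At most one node of $I$ is compatible with $\sigma_S$.\smallskip

Two distinct nodes of $I$ do not lie on a common play, so the paths to them part at a fork. This fork is not foreign, because the two nodes have the same anchor. Hence one of the paths disagrees with $\sigma_S$.\hfill $\square$\smallskip

Suppose $v\in I$ is compatible with $\sigma_S$. Let $Z$ be the set of mates of $i$ in $N_v$ who have an information set with anchor $a$ and whose strategy says yes there.\smallskip

\noindent \textbf{Claim 3.} If the mates follow $\sigma_{S\setminus\{i\}}$, then either a yes at $v$ guarantees outcome 2, or a no at $v$ guarantees outcome 1, whatever the outsiders do.\smallskip

By (\ref{U2}) there are two cases. Suppose first that $Z\cup\{i\}\in\C_v$ and $i$ says yes. Let $u$ be a later node of the play, reached from $v$ without passing through a foreign fork. All nodes from $v$ to $u$ have anchor $a$, so every member of $Z$ who has moved has said yes. Hence $S\cap N_u\in\C_u$. If $u$ were a fork of another block $S'$, Claim 1 would give $N_u\setminus S'\notin\C_u$, although this set contains $S\cap N_u$. So the play never meets a foreign fork. Its terminal node has a non-empty trivial committee, and the outcome is 2.

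Suppose now that $Z\cup(N_v\setminus S)\notin\C_v$ and $i$ says no. For $u$ as before, every mate outside $Z$ who has moved since $v$ has said no. Hence $N_u\setminus S\notin\C_u$. If $u$ were a fork of another block $S'$, Claim 1 would give $S'\cap N_u\in\C_u$, although this set is contained in $N_u\setminus S$. Again the play meets no foreign fork, and the outcome is 1.\hfill $\square$\smallskip

By Claims 2 and 3, for each of the two preferences of $i$, either the truth guarantees the best alternative or the lie guarantees the worst. Truth-telling is therefore obviously dominant with respect to $\cS$.

It remains to give the algorithm. Call a node \emph{settled} if all minimal winning coalitions of its committee lie in one block. Terminal nodes are settled, and so are the children of settled nodes. At a non-terminal settled node, every remaining member of that block satisfies (U). Grow the tree from the root, expanding only unsettled nodes and asking any agent who satisfies (U). By (R1.3), the SQP holds if and only if such an agent is always found. The work at each node is polynomial, because $(\C_v)_{\min}$ consists of the minimal sets among the $M\setminus X_v$ with $M\in\C_{\min}$ and $M\subseteq X_v\cup N_v$. We show that there are at most $n|\C_{\min}|$ unsettled nodes.

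Call $T\in(\C_v)_{\min}$ \emph{spurious} at $v$ if $X_v\cup T\notin\C_{\min}$. We claim that at each non-terminal node all spurious coalitions lie in one block. There are none at the root, and a no creates none. Suppose that $i\in S$ says yes at $v$ and that the resulting child is non-terminal, so that $\{i\}\notin\C_v$. By (U), every member of $(\C_v)_{\min}$ meets $S$. By induction, the spurious coalitions at $v$ then lie in $S$. Let $T$ be spurious at the child. One of $T\cup\{i\}$ and $T$ belongs to $(\C_v)_{\min}$. In the first case $T\cup\{i\}$ is spurious at $v$, so $T\subseteq S$. In the second case (U) shows that $T\cap S$ wins at the child, so again $T\subseteq S$. This proves the claim.

An unsettled node $v$ therefore has some $T\in(\C_v)_{\min}$ with $M=X_v\cup T\in\C_{\min}$. So $v$ lies on the path along which exactly the members of $M$ say yes. There are $|\C_{\min}|$ such paths, each with at most $n$ non-terminal nodes.\hfill $\blacksquare$\medskip

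Theorem 1 of Arribillaga, Mass\'o and Neme (2024) concerns games played in steps. In each step the members of one block move simultaneously, and the history becomes commonly known before the next step. It states that truthful dominant-strategy implementation by such a game is also OSP with respect to $\cS$. These games suffice for their anonymous rules, but not for all rules.

\begin{remark}\label{noconverse}
The rule of Example 1 is OSP with respect to $\cS$, but no game played in steps implements it, even if any subset of a block is allowed to move in a step.
\end{remark}

Indeed, consider the first step in which the two preferences of some agent $i$ choose differently. The proof of Proposition \ref{nec}, with the node $v$ now depending on $z$, shows that the question to $i$ is safe in $A^N$. So agent 1 is the only such agent. The others observe its choice after this step, and each can then imitate the preference opposite to the one revealed. Agent 1 with peak 2 obtains $f(2,1,1,1)=1$ from its own strategy and $f(1,2,2,2)=2$ from deviating.

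\subsection{Anonymity}

In this subsection $m$ is arbitrary.

\subsubsection{Anonymity relative to a partition}

The scheme $f$ is \emph{anonymous relative to $\cS$} if it is invariant under permutations of the peaks within each block. We allow dummy agents.

\begin{theorem}\label{anon}
Let $f$ be anonymous relative to $\cS$. Then $f$ is OSP with respect to $\cS$ if and only if it has the SQP.
\end{theorem}

For the finest partition the hypothesis is vacuous, and the theorem describes the class characterized by Arribillaga, Mass\'o and Neme (2020). Our game combines their idea of moving along the line one alternative at a time with the simultaneous block votes of Arribillaga, Mass\'o and Neme (2024). When $m=2$, each round below is one such vote.

Assume the SQP. A block $S$ is \emph{idle} in a box $B$ if the restriction of $f$ to $B$ does not depend on the peaks of $S$. It is \emph{even} if all its members have the same interval. A box is \emph{regular} if every block is idle or even. The box $A^N$ is regular.

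Let $B$ be a regular box on which $f$ is not constant. Shrink the intervals of the idle blocks to points, and take a safe question $(i,t)$ in the resulting box. It is also safe in $B$, and the block $S$ of $i$ is even. By anonymity, $(j,t)$ is safe in $B$ for all $j\in S$. Block $S$ now plays a \emph{round}.

\begin{itemize}
\item \underline{Step 1}: Every $j\in S$ answers $(j,t)$.
\item \underline{Later steps}: Every $j\in S$ whose interval is not yet a point answers one more question. It is $(j,r+1)$ after a yes to $(j,r)$, and $(j,r-1)$ after a no to $(j,r)$.
\item \underline{Stopping}: Call a step \emph{common} if all earlier steps of the round were unanimous. In a common step all members of $S$ face the same threshold $r$. The round stops after a common step if, on the current box, $f$ takes both a value at most $r$ and a value above $r$. It also stops when all the intervals of $S$ are points.
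\item \underline{Information}: An agent knows the node at which the round began and its own answers in the round, and nothing else.
\end{itemize}

Thus each agent's questions move away from $t$, and its peak is known as soon as it gives an answer different from its previous one. The next lemma is proved in the Appendix.

\begin{lemma}\label{round}
Every question in a round is safe in the box at the start of its step. If some step is not unanimous, then $S$ is idle at the end of the round.
\end{lemma}

\noindent \textbf{Proof of Theorem \ref{anon}.} Necessity is Proposition \ref{nec}. For sufficiency, start at $A^N$ and play rounds until one ends in a box on which $f$ is constant. By Lemma \ref{round}, each round ends in a regular box, so the next round is well defined. Boxes shrink, so the game is finite. Recall is perfect.

Fix $i\in S$, strategies of its mates, and an information set at which $i$ is asked $(i,r)$. The information set determines the node at which the round began, and only members of $S$ move in the round. So at most one of its nodes, $v$, is compatible with given strategies of $S$. Let $D$ be the box at the start of the step of $v$.

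Take any two continuations from $v$ in which the mates follow their strategies, with $i$ saying no at $v$ in the first and yes in the second. Let $x$ and $x'$ be their outcomes, and let $(p,z,w)$ and $(p',z',w')$ be any profiles in their terminal boxes. Then $p\leq r<p'$. It suffices to find $z^\circ\in D_{S\setminus\{i\}}$ such that
\begin{equation}\label{common}
x=f(p,z^\circ,w)\quad\text{and}\quad x'=f(p',z^\circ,w').
\end{equation}
Indeed, if $i$ is truthful in one of the continuations, its true peak can be taken as $p$ or as $p'$, and Lemmas \ref{round} and \ref{inc}(a) give the required comparison.

If $i$ has no mates, (\ref{common}) is trivial. Otherwise, let $E$ and $E'$ be the boxes at the end of the current round in the two continuations. Within the round, a mate's answers depend only on its own earlier answers. Its intervals in $E$ and $E'$ are therefore nested, and we can choose $z^*\in E_{S\setminus\{i\}}\cap E'_{S\setminus\{i\}}$. If $S$ is idle in both $E$ and $E'$, take $z^\circ=z^*$.

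Suppose then, by symmetry, that $S$ is not idle in $E'$. By Lemma \ref{round}, all steps of the round are unanimous in the second continuation. In the step of $v$ the mates give the same answers in both continuations, so this step is not unanimous in the first. Hence $S$ is idle in $E$, and $x=f(p,z^*,w)$.

The intervals of $S$ in $E'$ are not points, so all answers in the round leading to $E'$ were yes. Let $s\geq r$ be its last threshold. All coordinates of $z^*$ and $z'$ exceed $s$. Since the round stopped, $f$ takes a value at most $s$ on $E'$. By (F1), there is $w_0\in E'_{-S}=D_{-S}$ with $f(s+1,\tilde z,w_0)\leq s$ for both $\tilde z\in\{z^*,z'\}$. The question $(i,s)$ was safe in the last step, so
\[
f(p,\tilde z,w)\leq f(s,\tilde z,w)\leq f(s+1,\tilde z,w_0)\leq s .
\]
The profiles $(p,z^*,w)$ and $(p,z',w)$ thus both have outcome at most $s$, and they have the same sets $N^1,\dots,N^s$. By (\ref{gmvs}) their outcomes are equal. So (\ref{common}) holds with $z^\circ=z'$.\hfill $\blacksquare$

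\subsubsection{Strong anonymity}

If $f$ is invariant under all permutations of the peaks, there are quotas $1\leq q_1\leq\dots\leq q_{m-1}\leq n$ with $\C^t=\{T\mid |T|\geq q_t\}$. Call a quota \emph{interior} if it differs from $1$ and from $n$.

\begin{corollary}\label{strong}
Such a scheme is OSP with respect to $\cS$ if and only if at least one of the following holds.

\noindent \emph{(i)} No quota is interior.

\noindent \emph{(ii)} $K=1$.

\noindent \emph{(iii)} $q_t$ is interior for exactly one $t$, $K=2$, and one block is a singleton.
\end{corollary}

\noindent \textbf{Proof.} By Theorem \ref{anon}, we must determine when the SQP holds.

\noindent $(\Rightarrow)$ Let $K\geq 2$, and let $(j,r)$ be safe in $A^N$. Suppose $q_s<n$ for some $s>r$. Give peak $s+1$ to $q_s$ agents other than $j$, including an outsider of $j$, and peak $r$ to all the others. The outcome is $s+1>r+1$, and it falls when that outsider's peak is changed to $r$. This contradicts Lemma \ref{inc}(b). So $q_s=n$ for $s>r$, and symmetrically $q_s=1$ for $s<r$.

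Suppose $q_r$ is interior and $j$ has at least two outsiders. Choose a set $M$ of $q_r$ agents that omits $j$ and contains two outsiders. Let $(z,w)$ give peak $r+1$ to the members of $M$ and peak $r$ to the others, and let $w'$ give peak $r$ to all outsiders. Then $f(r,z,w)=r+1$ and $f(r+1,z,w')=r$, contradicting safety. Hence (i) or (iii) holds.\smallskip

\noindent $(\Leftarrow)$ Under (ii), every proper question is safe by (R1.2). Under (i) or (iii), choose $t$ such that $q_s=1$ for $s<t$ and $q_s=n$ for $s>t$. Let $f$ have minimum $L$ and maximum $H>L$ on a box $B$, and let $r$ be the element of $\{L,\dots,H-1\}$ closest to $t$. By (F1), some question $(j,r)$ is proper in $B$. Under (iii), take $j$ in the larger block if possible.

Let $p\in B$ with $p_j\in\{r,r+1\}$. Either $H=r+1$, or $r\geq t$ and $q_{r+1}=n$. In both cases $f(p)\leq r+1$. Symmetrically, $f(p)\geq r$. So safety can fail only if $f(r,z,w)=r+1$ and $f(r+1,z,w')=r$ for some $z,w,w'$. Then $q_r$ is interior, so (iii) holds, and at least two more outsiders have peaks above $r$ in $w$ than in $w'$. This is impossible. Either $j$ has only one outsider, or no question with threshold $r$ to an outsider is proper in $B$.\hfill $\blacksquare$

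\subsection{Three alternatives without anonymity}

With three alternatives an agent can be asked two questions, in either order. Different branches of a safe questionnaire may require different orders. By perfect recall, the agent's strategy can then treat these branches independently, which may harm a mate who moved earlier. The following theorem turns this conflict into a reduction from satisfiability.

\begin{theorem}\label{hard}
Let $m=3$, and consider partitions into two blocks, one of which is a singleton.

\noindent \emph{(a)} Some schemes have the SQP but are not OSP with respect to the partition.

\noindent \emph{(b)} Given the partition, $\C^1_{\min}$ and $\C^2_{\min}$, it is NP-hard to decide whether $f$ is OSP with respect to the partition. This remains true for schemes that have the SQP and whose minimal winning coalitions have at most four members.
\end{theorem}

\noindent \textbf{Proof.} Let $\Phi$ be a formula in conjunctive normal form with three occurrences of literals in each clause. Assume that no clause contains opposite literals and that some variable occurs with both signs. Deciding the satisfiability of such formulas is NP-hard (Karp (1972)). We construct in polynomial time a scheme that always has the SQP, and that is OSP with respect to the partition if and only if $\Phi$ is satisfiable. This proves both parts.\smallskip

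\noindent \underline{The scheme.} Identify each clause with the set of its three occurrences. A \emph{conflict} is a pair of occurrences of opposite literals. Clauses and conflicts are called \emph{groups}. A clause and a conflict share at most one occurrence. The formula is satisfiable if and only if we can choose a \emph{representative} $\rho(G)\in G$ for every group $G$ so that
\begin{equation}\label{rep}
\text{no occurrence represents both a clause and a conflict.}
\end{equation}
Indeed, given a satisfying assignment, represent clauses by true occurrences and conflicts by false ones. Conversely, under (\ref{rep}) no two representatives of clauses form a conflict, so they can all be made true.

Within each clause, give the members weights $1,1,2$. Within each conflict, give them weights $2,2$. Let $\omega_G(T)$ be the weight of $T\cap G$ within $G$. Each group has exactly two subsets of weight 2. They are complementary, and we call them its \emph{halves}.

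The agents are the occurrences, a \emph{selector} $s_G$ for each group $G$, and two further agents $h$ and $k$. The blocks are $S=N\setminus\{k\}$ and $\{k\}$. For $T\subseteq N$, let
\[
\alpha(T)=\begin{cases}
0&\text{if $T$ contains no selector of a clause,}\\
\omega_G(T)&\text{if $s_G$ is the only selector of a clause in $T$,}\\
4&\text{if $T$ contains at least two selectors of clauses.}
\end{cases}
\]
Define $\beta(T)$ in the same way with conflicts in place of clauses. Let $\kappa(T)=1$ if $k\in T$, and $\kappa(T)=0$ otherwise. These three functions are monotone. Define
\begin{align*}
T\in\C^1&\iff \alpha(T)+\kappa(T)\geq3,\ \text{ or }\ h\in T\text{ and }\max\{\alpha(T),\beta(T)\}\geq2,\\
T\in\C^2&\iff h\in T\text{ and }\beta(T)+\kappa(T)\geq3 .
\end{align*}
These are non-trivial committees with $\C^2\subseteq\C^1$. Their minimal winning coalitions have at most four members, so they can be listed in polynomial time.

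Call a profile $p_S$ \emph{open} if $f(p_S,p_k)$ depends on $p_k$. When $h\in T$, membership of $T$ in $\C^1$ does not depend on $k$. Hence the open profiles are of two kinds.
\begin{itemize}
\item[(O1)] $p_h=1$ and $\alpha(N^1(p))=2$. The outcome is 1 if $p_k=1$, and 2 otherwise.
\item[(O2)] $p_h=3$ and $\beta(N^2(p))=2$. The outcome is 3 if $p_k=3$, and 2 otherwise.
\end{itemize}
By (R1.2), a proper question $(j,t)$ with $j\in S$ is safe in a box if the box contains no $z$ for which both $(t,z)$ and $(t+1,z)$ are open.\smallskip

\noindent \underline{The scheme has the SQP.} Choose any representatives. An agent \emph{reports} if it answers proper questions until its peak is known. Consider the following questionnaire.

\begin{enumerate}
\item Agent $h$ reports.
\item If $p_h=1$, the selectors of clauses answer the question with threshold 1. Suppose exactly one of them, $s_G$, says yes. Then $\rho(G)$ answers the question with threshold 1. Let $W$ be the half of $G$ containing $\rho(G)$ after a yes, and the other half after a no. The members of $G\setminus W$ report. If they all have peak 1, then $k$ answers $(k,1)$, and a no ends the game.
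\item If $p_h=3$, the selectors of conflicts answer the question with threshold 2. Suppose exactly one of them, $s_G$, says yes. Then $\rho(G)$ answers the question with threshold 2, and $W$ is defined as above. The single member of $W$ reports. If its peak is 3, then $k$ answers $(k,2)$, and a yes ends the game.
\item If the game has not ended, all members of $S$ report.
\end{enumerate}

The questions to $h$ are safe, because no profile with $p_h=2$ is open. In item 2, an open profile has exactly one selector of a clause in $N^1(p)$, so the questions to the selectors are safe. Once this selector is known to be $s_G$, an open profile has $\omega_G(N^1(p))=2$, so the question to $\rho(G)$ is safe. After its answer, an open profile has $N^1(p)\cap G=W$. The members of $G\setminus W$ thus have peak 1 in every open profile, so their questions are safe. When $k$ is asked, $\alpha(N^1(p))\leq2$ on the box. The outcome is then 1 if $p_k=1$, and it is 1 or 2 otherwise. So $(k,1)$ is safe.

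Item 3 is analogous, with $N^2(p)$ in place of $N^1(p)$. After the answer of $\rho(G)$, the member of $W$ has peak 3 in every open profile. When $k$ is asked, $\beta(N^2(p))\geq2$ on the box. The outcome is then 3 if $p_k=3$, and it is 2 or 3 otherwise. So $(k,2)$ is safe.

When item 4 begins, either the box contains no open profile or $k$ has answered the only question that matters. So $f$ does not depend on $p_k$ on the box. All remaining questions are safe, and $f$ is constant on the final boxes. By (R1.3), $f$ has the SQP.\smallskip

\noindent \underline{If $\Phi$ is satisfiable, then $f$ is OSP with respect to $\{S,\{k\}\}$.} Choose representatives satisfying (\ref{rep}). We can then arrange that each $j\in S$ receives the same first question in every play. Its threshold is 2 for the selectors and representatives of conflicts, and 1 for the others. Put all nodes that ask $j\in S$ the same question in one information set, and let the information sets of $k$ be singletons. The second question to $j$ is asked only after the one answer that leaves two possible peaks. Hence recall is perfect, and every strategy of $j$ answers as some peak would.

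Every node of $k$ has a terminal child. So the paths to two distinct nodes in an information set of $j\in S$ part at a node of $S$, and at most one of the two is compatible with given strategies of $S$. Thus, for every agent, Definition \ref{osp} compares continuations from a single node. In these continuations the mates, if any, answer as one fixed profile $z$ would. The question at the node is safe, so Lemma \ref{inc}(a) shows that truth-telling is obviously dominant with respect to the partition.\smallskip

\noindent \underline{If $f$ is OSP with respect to $\{S,\{k\}\}$, then $\Phi$ is satisfiable.} Take any game that implements $f$, with strategies $\sigma_j^q$ as in Proposition \ref{nec}. For each group $G$ define a threshold $t_G$ and a box $B^G$. If $G$ is a clause, let $t_G=1$, and fix $p_h=1$, peak 3 for $s_G$, and peak 1 for the selectors of the other clauses. If $G$ is a conflict, let $t_G=2$, and fix $p_h=3$, peak 3 for $s_G$, and peak 1 for the selectors of the other conflicts. All other agents have interval $A$. On $B^G$, the outcome exceeds $t_G$ if and only if
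\[
\omega_G(N^{t_G}(p))+\kappa(N^{t_G}(p))\geq3 .
\]

We claim that every safe question in $B^G$ has the form $(j,t_G)$ with $j\in G$. Whatever the peak of $k$, the outcome exceeds $t_G$ if all members of $G$ have peak 3, and it does not if they all have peak 1. So no question to $k$ is safe. Now let $(j,t)$ be proper, with $j\in S$, and suppose that $j\notin G$ or $t\neq t_G$. Moving $j$'s peak from $t$ to $t+1$ does not change $N^{t_G}(p)\cap G$, and we can choose $z$ so that this set is a half. Then $f(t,z,3)>t_G\geq f(t+1,z,1)$, so $(j,t)$ is not safe. This proves the claim.

Let $\rho(G)$ be the agent who moves at $v(B^G)$. By Proposition \ref{nec} and the claim, $j=\rho(G)$ belongs to $G$, and at that node
\begin{equation}\label{split}
\sigma_j^1\neq\sigma_j^2=\sigma_j^3\ \text{ if $G$ is a clause,}\qquad
\sigma_j^1=\sigma_j^2\neq\sigma_j^3\ \text{ if $G$ is a conflict.}
\end{equation}
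Since $B^G_j=A$, the three strategies agree at all earlier nodes of $j$ on the path to $v(B^G)$.

We show that these representatives satisfy (\ref{rep}). Suppose that $j$ represents a clause $G$ and a conflict $G'$. Let $W$ be the half of $G$ containing $j$. Give peak 3 to $s_G$, $s_{G'}$, $k$ and the members of $W\setminus\{j\}$. Give peak 1 to all other agents except $h$ and $j$. Complete this in two ways, to a profile $p$ with $(p_h,p_j)=(1,3)$ and a profile $p'$ with $(p'_h,p'_j)=(3,1)$. Then $p\in B^G$ and $p'\in B^{G'}$. By (O1), $f(p)=2$. Moreover $\alpha(N^1(p'))<2$, and $\beta(N^1(p'))=0$ because $G\cap G'=\{j\}$. So $f(p')=1$.

Suppose the plays of $p$ and $p'$ both meet an information set of $j$ at which $\sigma_j^3$ and $\sigma_j^1$ differ. By perfect recall, they meet the same sequence of information sets of $j$ up to that one. Consider the first set in this sequence at which $\sigma_j^1,\sigma_j^2,\sigma_j^3$ do not all agree. It contains $v(B^G)$, since it is the first such set on the play of $p$. It also contains $v(B^{G'})$, since it is the first such set on the play of $p'$. This contradicts (\ref{split}).

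There is therefore a strategy $\sigma_j$ that agrees with $\sigma_j^3$ along the play of $p$ and with $\sigma_j^1$ along the play of $p'$. Let $j$ use $\sigma_j$. Let every agent other than $h$ and $j$ use the strategy of its peak, which is the same in $p$ and $p'$. Then $\sigma_h^1$ generates the play of $p$, with outcome 2, while $\sigma_h^3$ generates the play of $p'$, with outcome 1. At the node of $h$ where these plays part, Definition \ref{osp} fails for the preference with peak 1. This contradiction proves (\ref{rep}), so $\Phi$ is satisfiable.\hfill $\blacksquare$

\section{Appendix: Proof of Lemma \ref{round}}

We use induction over the common steps of the round. Suppose a common step with threshold $r$ starts at a box $D$ in which $(j,r)$ is safe for all $j\in S$. This holds for Step 1. Let $D'$ be the box after the step. The set $N^r(p)\cap S$ is the same for all $p\in D'$. By (F1),
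\begin{equation}\label{side}
\text{for $(p_S,w)\in D'$, whether $f(p_S,w)>r$ depends only on $w$.}
\end{equation}
If the step is unanimous and the round stops, there is nothing more to prove. Two cases remain.\smallskip

\noindent Case 1: The step is not unanimous. Each $p_S\in D'_S$ has a coordinate at most $r$ and a coordinate above $r$. By Lemma \ref{inc}(b), the function $f(p_S,\cdot)$ on $D_{-S}$ is either constant or takes its values in $\{r,r+1\}$.

Suppose $f$ takes both a value at most $r$ and a value above $r$ on $D'$, so that the round stops. By (\ref{side}), none of the functions $f(p_S,\cdot)$ is constant. So $f$ takes only the values $r$ and $r+1$ on $D'$, and by (\ref{side}) again $S$ is idle in $D'$.

Otherwise every function $f(p_S,\cdot)$ is constant. All later questions of the round are then safe by (R1.2). No later step is common, so the round ends when the intervals of $S$ are points, and $S$ is then idle.\smallskip

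\noindent Case 2: The step is unanimous and the round continues. By symmetry, suppose all members said yes. Their common interval in $D'$ has least element $r+1$ and is not a point. The next step is therefore common and has threshold $r+1$. Since the round did not stop, either $f\leq r$ on all of $D'$ or $f>r$ on all of $D'$.

Let $j\in S$ and $z\in D'_{S\setminus\{j\}}$. We show that $f(r+1,z,\cdot)$ is constant on $D_{-S}$. If all its values lie in $\{r,r+1\}$, this follows from the previous paragraph. Otherwise, $f(r+1,z,w)=c\notin\{r,r+1\}$ for some $w$. Then $f(r,z,w)=c$ by (F2), and the safety of $(j,r)$ in $D$ gives $f(r+1,z,w')=c$ for all $w'$.

By (R1.2), $(j,r+1)$ is safe in $D'$ for every $j\in S$, which completes the induction.\hfill $\blacksquare$

\section*{References}

{\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item Arribillaga, R.P., J. Mass\'o and A. Neme (2020). ``On obvious strategy-proofness and single-peakedness,'' \textit{Journal of Economic Theory} 186, 104992.
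\item Arribillaga, R.P., J. Mass\'o and A. Neme (2024). ``Obvious strategy-proofness with respect to a partition,'' arXiv:2409.05315.
\item Bade, S. and Y.A. Gonczarowski (2017). ``Gibbard-Satterthwaite success stories and obvious strategyproofness,'' arXiv:1610.04873.
\item Barber\`a, S., F. Gul and E. Stacchetti (1993). ``Generalized median voter schemes and committees,'' \textit{Journal of Economic Theory} 61, 262--289.
\item Golowich, L. and S. Li (2022). ``On the computational properties of obviously strategy-proof mechanisms,'' arXiv:2101.05149.
\item Karp, R.M. (1972). ``Reducibility among combinatorial problems,'' in \textit{Complexity of Computer Computations}, Plenum Press, 85--103.
\item Li, S. (2017). ``Obviously strategy-proof mechanisms,'' \textit{American Economic Review} 107, 3257--3287.
\item Mackenzie, A. (2020). ``A revelation principle for obviously strategy-proof implementation,'' \textit{Games and Economic Behavior} 124, 512--533.
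\item Moulin, H. (1980). ``On strategy-proofness and single peakedness,'' \textit{Public Choice} 35, 437--455.
\item Zhang, L. and D. Levin (2021). ``Partition obvious preference and mechanism design: Theory and experiment,'' working paper.
\end{list}}

\end{document}
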